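# The maximal domain of holomorphy and the diagonalization of hypergeometric Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński and Karimi constructed nine holomorphic families of closed Schrödinger operators solvable in terms of the Gauss hypergeometric function, and computed their spectra and Green functions. We strengthen their theorems in two directions. First, we prove that each family is already defined on its maximal domain: it has no extension, even a continuous one, to any boundary point. The same argument proves the conjecture that the Bessel operators $H_m$ cannot be continued beyond $\operatorname{Re}m>-1$. Second, on the whole of each domain we determine exactly which operators are similar to normal operators, and we diagonalize them. More generally, we show that a closed realization with arbitrary boundary conditions and nonempty resolvent set is similar to a normal operator if and only if its resolvent has linear growth.

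**MSC2020:** 33C05; 34L10; 34L40; 47A10; 47B40.

## 1 Introduction

We consider one-dimensional Schrödinger operators, or *Hamiltonians*,
$$L=-\partial_x^2+V(x),$$
with complex potentials, realized as closed operators on $L^2]a,b[$. The paper [DK] describes the spectra and resolvents of nine families of such operators. It leaves two questions open. Can the families be continued to larger sets of parameters? And, as most of the operators are not self-adjoint, for which parameters do they obey a spectral theorem? We answer both questions for all nine families.

### 1.1 The nine families

The superscripts $\mathrm s,\mathrm h,\mathrm{dS}$ stand for the spherical, hyperbolic and deSitterian cases. The corresponding intervals are $]0,\pi[$, $\mathbb R_+$ and $\mathbb R$. In [DK] each family is defined, and is holomorphic in the sense of Kato, on the following set $\mathcal A_{\rm hol}$.

| Operator | Potential | $\mathcal A_{\rm hol}$ |
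|---|---|---|
| $L^{\rm s}_{\alpha,\beta}$ | $\frac{\alpha^2-1/4}{4\sin^2(x/2)}+\frac{\beta^2-1/4}{4\cos^2(x/2)}$ | $\operatorname{Re}\alpha,\operatorname{Re}\beta>-1$ |
| $L^{\rm h}_{\alpha,\beta}$ | $\frac{\alpha^2-1/4}{4\sinh^2(x/2)}-\frac{\beta^2-1/4}{4\cosh^2(x/2)}$ | $\operatorname{Re}\alpha>-1$ |
| $L^{\rm dS}_{\alpha,\beta}$ | $-\frac{\alpha^2+\beta^2-1/2+\mathrm i(\alpha^2-\beta^2)\sinh x}{2\cosh^2x}$ | $\mathbb C^2$ |
| $K^{\rm s}_{\tau,\mu}$ | $\tau\cot x+\frac{\mu^2-1}{4\sin^2x}$ | $\operatorname{Re}\mu>-2$, $(\tau,\mu)\ne(0,-1)$ |
| $K^{\rm h}_{\kappa,\mu}$ | $\kappa\coth x+\frac{\mu^2-1}{4\sinh^2x}$ | $\operatorname{Re}\mu>-2$, $(\kappa,\mu)\ne(0,-1)$ |
| $K^{\rm dS}_{\kappa,\mu}$ | $-\kappa\tanh x-\frac{\mu^2-1}{4\cosh^2x}$ | $\mathbb C^2$ |

The first three are the hypergeometric Hamiltonians *of the first kind*, and the last three are those *of the second kind*. The remaining three families are the *Gegenbauer Hamiltonians* $L^\bullet_\alpha=L^\bullet_{\alpha,\alpha}$.

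At distance $t$ from a finite endpoint we have $t^2V\to m^2-\frac14$, where $m$ is $\alpha$, $\beta$ or $\frac\mu2$. The boundary condition is the *basic* one, given by the Frobenius solution with exponent $\frac12+m$. At the resonant value $\mu=-1$ one has $K^{\rm s}_{\tau,-1}=K^{\rm s}_{\tau,1}$ and $K^{\rm h}_{\kappa,-1}=K^{\rm h}_{\kappa,1}$ for $\tau,\kappa\neq0$ [DK].

### 1.2 Maximal domain of holomorphy

**Theorem 1.1.** *None of the nine families extends continuously, in the gap topology, to any boundary point of $\mathcal A_{\rm hol}$. In particular, none extends to a holomorphic family of closed operators on a larger connected open set.*

*The same is true of the Bessel operators $H_m=-\partial_x^2+(m^2-\frac14)x^{-2}$ on $L^2(\mathbb R_+)$, $\operatorname{Re}m>-1$, with the boundary condition $x^{\frac12+m}$.*

### 1.3 Diagonalization

An operator $H$ is *similar to a normal operator* if $AHA^{-1}$ is normal for some bounded, boundedly invertible $A$. Set
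$$\mathcal E:=\{2n+1+\mathrm iy\ :\ n\in\mathbb N_0,\ y\in\mathbb R\setminus\{0\}\},\qquad s_n:=n+\frac{1+\mu}2,$$
$$U_\kappa:=\{w\in\mathbb C\ :\ \operatorname{Re}w>0,\ 2|w|^2>|\kappa|\}.$$

**Theorem 1.2.** *Let the parameters belong to $\mathcal A_{\rm hol}$. Each Hamiltonian is similar to a normal operator, except precisely in the following cases.*

1. *For $L^{\rm s}_{\alpha,\beta}$ there are no exceptions.*
2. *For $L^{\rm h}_{\alpha,\beta}$: $\beta-\alpha\in\mathcal E$ or $-\beta-\alpha\in\mathcal E$.*
3. *For $L^{\rm dS}_{\alpha,\beta}$, where by symmetry we assume $\operatorname{Re}\alpha\ge\operatorname{Re}\beta\ge0$: either one of $\alpha\pm\beta$ belongs to $\mathcal E$, or $\beta\in\mathbb N_0$ and $\operatorname{Re}\alpha\ge\beta+1$.*
4. *For $K^{\rm s}_{\tau,\mu}$: $\tau=\pm2\mathrm is_ns_l$ for some distinct $n,l\in\mathbb N_0$.*
5. *For $K^{\rm h}_{\kappa,\mu}$: $s_n+\frac\kappa{2s_n}\in\mathrm i\mathbb R\setminus\{0\}$ for some $n\in\mathbb N_0$ with $s_n\ne0$.*
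6. *For $K^{\rm dS}_{\kappa,\mu}$: either $\kappa\notin\mathbb R$, or one of the numbers $\frac{\pm\mu-1}2-n$, $n\in\mathbb N_0$, is a nonreal point of $\partial U_\kappa$.*

Outside these cases the diagonalizing map is the eigenfunction transform (5.3).

For Gegenbauer Hamiltonians the exceptions are as follows. There are none for $L^{\rm s}_\alpha$. For $L^{\rm h}_\alpha$ they are the nonreal $\alpha$ with $\operatorname{Re}\alpha=-\frac12$. For $L^{\rm dS}_\alpha$ they are the nonreal $\alpha$ with $\operatorname{Re}\alpha\in\mathbb Z+\frac12$.

### 1.4 Arbitrary boundary conditions

Theorem 1.2 follows from a result that also covers the realizations excluded in [DK], including those whose boundary conditions couple the two endpoints. It holds for the *admissible* potentials defined in Section 2.1, which include all nine families.

**Theorem 1.3.** *Let $H$ be any closed realization, with nonempty resolvent set, of a Hamiltonian with an admissible potential. Then $H$ is similar to a normal operator if and only if, for some $C$,*
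$$\|(H-z)^{-1}\|\le\frac C{\operatorname{dist}(z,\sigma(H))},\qquad z\notin\sigma(H).\tag{1.1}$$

For separated boundary conditions, apart from a special class that we call oscillating, Theorem 5.1 turns (1.1) into a condition on the zeros of a Wronskian. For coupled or oscillating conditions we prove the criterion (1.1), but do not list the parameters that satisfy it.

### 1.5 Comparison with literature

The continuation problem for $H_m$ was posed by Bruneau, Dereziński and Georgescu [BDG]. It was repeated in [DW] and [DG2], and the negative answer is Conjecture 12 of [De]. It is shown in [BDG] that the resolvent cannot be continued as a family of bounded operators. This does not exclude a continuation through operators with empty resolvent set, whereas our argument does. The singularity of the families of the second kind at the single point $(0,-1)$ was found in [DK].

Dereziński and Richard diagonalized Bessel and Whittaker operators with complex parameters [DR1, DR2]. These are the closest precedents for Theorem 1.2. The role of spectral singularities goes back to Naimark; see [Na] and [DS, Chs. XIX–XX]. For complex Scarf potentials, spectral singularities were located in the physics literature [Ah, BQ]. The resolvent growth between two rays of essential spectrum, which appears in case 6, was exhibited for a step potential in [HK].

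Condition (1.1) is known as *linear resolvent growth*. It implies similarity to a normal operator for certain contractions [BN], but not in general, even for rank one perturbations of unitary operators [NT]. For regular endpoints, its relation to Birkhoff regularity and unconditional bases is studied in [Mi]. To our knowledge, Theorems 1.1–1.3 are new, apart from the cases just mentioned.

### 1.6 Plan of the paper

Section 2 collects standard facts, and Section 3 proves Theorem 1.1. Section 4 contains estimates on solutions at high energy. They are used in Section 5 to prove Theorem 1.3. Sections 6 and 7 deduce Theorem 1.2.

## 2 Preliminaries

We use the bilinear pairing $\langle f|g\rangle=\int fg$, the corresponding transpose $\#$, and the Wronskian $\mathcal W(f,g)=fg'-f'g$. We write $x_<=\min(x,y)$ and $x_>=\max(x,y)$. Positive constants $c,C$ may change from line to line.

### 2.1 Admissible potentials

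We call $V\in C^\infty]a,b[$ *admissible* if each endpoint $e\in\{a,b\}$ is of one of two types.

* **Finite endpoint.** With $t=|x-e|$, the function $q(t)=t^2V$ extends holomorphically to a neighborhood of $0$. We write $q(0)=m^2-\frac14$.
* **Infinite endpoint.** With $t=\pm x$ for $e=\pm\infty$, we have $V=v_e+O(\mathrm e^{-\nu t})$ for some $v_e\in\mathbb C$ and $\nu>0$.

At a finite endpoint choose $\operatorname{Re}m\ge0$. The equation $(L-z)\Psi=0$ has a Frobenius basis
$$\Psi_1=t^{\frac12+m}h_1(t),\qquad \Psi_2=t^{\frac12-m}h_2(t)+\gamma\Psi_1\ln t,\tag{2.1}$$
where $h_1,h_2$ are holomorphic near $0$ and $h_1(0)=1$. If $m\neq0$, we take $h_2(0)=1$. If $2m\notin\mathbb Z$, then $\gamma=0$. If $2m\in\mathbb Z$, we require the coefficient of $t^{2m}$ in $h_2$ to vanish, and for $m=0$ we take $\gamma=1$. For fixed $m$ this basis depends holomorphically on the other parameters of the equation. Its Wronskian is a nonzero constant depending only on $m$.

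At an infinite endpoint put $k_e=\sqrt{v_e-z}$. The Volterra equation gives the *Jost solution* $\psi_e(k_e,\cdot)$, holomorphic for $\operatorname{Re}k_e>-\nu/2$. Uniformly for $\operatorname{Re}k_e\ge-\nu/4$, on any closed half-line in $]a,b[$ adjacent to $e$,
$$\psi_e=\mathrm e^{-k_et}\Big(1+O\Big(\frac{\mathrm e^{-\nu t}}{1+|k_e|}\Big)\Big),\qquad \partial_t\psi_e=\mathrm e^{-k_et}\big(-k_e+O(\mathrm e^{-\nu t})\big).\tag{2.2}$$
Let $\Sigma$ be the union of the rays $v_e+[0,\infty[$ over the infinite endpoints. On $\Omega:=\mathbb C\setminus\Sigma$ we take $\operatorname{Re}k_e>0$.

### 2.2 Closed realizations and Green functions

A *closed realization* is a closed operator $H$ with $L^{\min}\subset H\subset L^{\max}$. We recall the following facts; see [DG1] and [DL, Sect. 2].

Boundary conditions are needed exactly at the finite endpoints with $|\operatorname{Re}m|<1$. If $H$ has nonempty resolvent set, the number of conditions equals the number of such endpoints. In particular, the conditions are separated unless both endpoints are finite. If both are finite, the resolvent $R(z)=(H-z)^{-1}$ is compact.

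A separated condition has the form $\lim_{x\to e}\mathcal W(\psi_e,f)=0$, where $\psi_e=c_1\Psi_1+c_2\Psi_2$ and $(c_1,c_2)\neq(0,0)$ does not depend on $z$. We call it *oscillating* if
$$m\in\mathrm i\mathbb R\setminus\{0\}\quad\text{and}\quad c_1c_2\ne0.$$
Basic conditions are never oscillating. If $\operatorname{Re}m\ge1$, we set $\psi_e=\Psi_1$.

For separated conditions put $W=\mathcal W(\psi_b,\psi_a)$. The spectrum consists of $\Sigma$ and the zeros of $W$ in $\Omega$, and the kernel of $R(z)$ is
$$G(z;x,y)=\frac{\psi_a(x_<)\psi_b(x_>)}{W}.\tag{2.3}$$
Hence the order of a pole $\lambda\in\Omega$ of $R$ equals the order of the zero of $W$. At a simple pole, the Riesz projection $P_\lambda$ is a multiple of $\psi_a\langle\psi_a|\cdot\rangle$, so
$$\|P_\lambda\|=\frac{\|\psi_a\|^2}{|\langle\psi_a|\psi_a\rangle|}.\tag{2.4}$$

### 2.3 Normalization

Translations, reflections and the addition of a constant to $V$ affect neither similarity to a normal operator nor (1.1). In Sections 4 and 5 we therefore assume:

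* the interval is $]0,\ell[$ with $\ell\le\infty$, or $\mathbb R$;
* $v_b=0$ if $b=\infty$, and $\operatorname{Re}v_a\ge0$ if $a=-\infty$.

We write $z=-k^2$ and $\eta=\operatorname{Re}k\ge0$.

Suppose that $b=\infty$, and that $v_a$ is real if $a=-\infty$. Then $\Sigma=[0,\infty[$, and $W$ is a continuous function of $k$ in the closed right half-plane. Near each point of $\mathrm i\mathbb R$ it extends holomorphically in $k$, except at $k=\pm\mathrm i\sqrt{v_a}\ne0$, where it extends holomorphically in $k_a$. So if the resolvent set is nonempty, the eigenvalues in $\Omega$ have no finite accumulation point. If $a=-\infty$, then (2.2) gives
$$W=2k+O(1).\tag{2.5}$$
For $0\le\eta\le\nu/4$ set $\widetilde W=\mathcal W(\psi_b(-k),\psi_a)$ and $S=\widetilde W/W$. Since $\mathcal W(\psi_b(k),\psi_b(-k))=2k$, we have
$$2k\psi_a=W\psi_b(-k)-\widetilde W\psi_b(k),\qquad \widetilde W(0)=W(0).\tag{2.6}$$

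## 3 Maximal domain of holomorphy

Convergence in the *gap topology* means norm convergence of the orthogonal projections onto the graphs. Holomorphic families of closed operators are continuous in this topology [Ka, DW]. The obstruction to continuation is local at the endpoint.

**Proposition 3.1.** *Let $H_n$ be closed realizations of $-\partial_x^2+V_n$ on $L^2]0,b[$, where the $V_n$ are smooth and converge to $V$ locally uniformly. Suppose that the functions $q_n=x^2V_n$ are holomorphic and converge uniformly on a fixed disc around $0$, and that*
$$q_n(0)=m_n^2-\tfrac14,\qquad \operatorname{Re}m_n>-1,\qquad m_n\to m,\qquad \operatorname{Re}m=-1.$$
*Let $\chi$ be a smooth cutoff supported in this disc and equal to $1$ near $0$. If for large $n$ the domain of $H_n$ contains*
$$g_n(x)=\chi(x)\,x^{\frac12+m_n}\Big(1+\frac{q_n'(0)}{1+2m_n}x\Big),$$
*then $H_n$ does not converge in the gap topology to any closed operator.*

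**Proof.** The coefficient $q_n'(0)/(1+2m_n)$ is bounded. In $H_ng_n$ the terms of order $x^{m_n-3/2}$ and $x^{m_n-1/2}$ cancel, so $|H_ng_n|\le Cx^{1/2+\operatorname{Re}m_n}$ on $\operatorname{supp}\chi$. Therefore
$$\|H_ng_n\|^2\le\frac C{1+\operatorname{Re}m_n},\qquad \|g_n\|^2\ge\frac c{1+\operatorname{Re}m_n}.$$
Thus the unit vectors $f_n=g_n/\|g_n\|$ satisfy $\|H_nf_n\|\le C$. They tend to $0$ in $L^2]\varepsilon,b[$ for every $\varepsilon>0$.

Suppose that $H_n\to H$. Every point of the graph of $H$ is a limit of points of the graphs of $H_n$. Passing to the limit in distributions gives $H\subset L^{\max}$, where $L=-\partial_x^2+V$. Since $(f_n,H_nf_n)$ is bounded, gap convergence also gives $h_n\in\mathcal D(H)$ with
$$\|h_n-f_n\|\to0,\qquad\|Lh_n\|\le C.$$

Let $J=]0,x_0[$ with $x_0$ small. On $J$, the basis (2.1) for $L$ at $z=0$ satisfies $|\Psi_1|\asymp x^{3/2}$ and $|\Psi_2|\asymp x^{-1/2}$. Hence the kernel $\Psi_1(x_<)\Psi_2(x_>)/\mathcal W(\Psi_2,\Psi_1)$ defines a Hilbert–Schmidt right inverse $G_J$ of $L$ on $L^2(J)$. The functions $h_n-G_JLh_n$ are square integrable solutions, so they form a bounded sequence in $\mathbb C\Psi_1$.

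It follows that a subsequence of $h_n$, and hence of $f_n$, converges in $L^2(J)$. Its limit has norm $1$ and vanishes on every $]\varepsilon,x_0[$. This is a contradiction. $\square$

**Proof of Theorem 1.1.** At a boundary point of $\mathcal A_{\rm hol}$, other than $(0,-1)$ for the second kind, we have $\operatorname{Re}m=-1$ at some finite endpoint. For nearby parameters in $\mathcal A_{\rm hol}$, the function $g_n$ agrees with the basic Frobenius solution up to terms of order $t^{5/2+m_n}$. So it satisfies the basic boundary condition, and Proposition 3.1 applies. It applies to $H_m$ in the same way.

At $(0,-1)$, as noted in [DK], the limits along $\mu=-1$ and along $\tau=0$ (resp. $\kappa=0$) are the distinct operators $L^\bullet_{1/2}$ and $L^\bullet_{-1/2}$.

Finally, a connected open set that strictly contains $\mathcal A_{\rm hol}$ contains one of its boundary points. $\square$

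**Remark 3.2.** Proposition 3.1 also applies to the maximal Bessel operators. Taking adjoints is gap continuous. Hence neither the maximal nor the minimal Bessel operators can be continued beyond $|\operatorname{Re}m|<1$. This answers the second open problem of [DG2].

## 4 Solutions at high energy

In this section the interval is $]0,\ell[$, $\ell\le\infty$, and $|k|\ge k_0$ with $k_0$ large. Put
$$d(x)=\min(x,\ell-x),\qquad J_k=\{x: d(x)\ge1/|k|\}.$$
We have $|V|\le Cd^{-2}$, and so $\int_{J_k}|V|\le C|k|$.

For a solution of $(L+k^2)\phi=0$ set $y_\pm=\frac12(\phi\pm\phi'/k)$ and $E=|y_+|+|y_-|$. Then
$$y_\pm'=\pm ky_\pm\pm\frac{V\phi}{2k}.\tag{4.1}$$
Gronwall's inequality gives
$$E(x')\le C\mathrm e^{\eta|x-x'|}E(x),\qquad x,x'\in J_k.\tag{4.2}$$

Near a finite endpoint we use the variable $s=|k|t$. With $\omega=k/|k|$, the equation becomes
$$\big(-\partial_s^2+q(s/|k|)s^{-2}+\omega^2\big)\Phi=0.\tag{4.3}$$
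Let $\Phi_1,\Phi_2$ be its Frobenius basis, normalized as in (2.1). It depends continuously on $(1/|k|,\omega)$ in a compact set that includes $1/|k|=0$.

**Lemma 4.1.** *There is $\epsilon\in]0,\frac12[$ such that the following holds with $\rho(s)=\min(s^{-\frac12+\epsilon},s^{-1})$. Let $\phi$ be a solution, square integrable near the finite endpoints, and let $M=\sup_{J_k}E$.*

*(a) If $M<\infty$, then*
$$\phi=c_-\mathrm e^{-kx}+c_+\mathrm e^{k(x-\ell)}+r,\qquad |c_\pm|\le CM,\qquad|r|\le CM\rho(|k|d).$$
*For $\ell=\infty$, the second exponential is replaced by $\mathrm e^{kx}$ if $\eta=0$, and is omitted if $\eta>0$. In particular, $\|r\|^2\le CM^2/|k|$.*

*(b) If $\phi\in L^2$, then $M^2\le C(\eta+\ell^{-1})\|\phi\|^2$.*

**Proof.** (a) Near a finite endpoint, expand $\phi$ in the basis $\Phi_1,\Phi_2$. Evaluating Wronskians at $s=1$ shows that the coefficients are $O(M)$. If $\operatorname{Re}m\ge1$, the coefficient of $\Phi_2$ vanishes. In all cases $|\phi|\le CMs^{-\frac12+\epsilon}$ for $s\le1$, provided that $\epsilon$ is small. It remains to prove the estimate on $J_k$.

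Put $x_1=\min(1/\eta,\ell/2)$ and $c_-=\mathrm e^{kx_1}y_-(x_1)$, understood as a limit if $x_1=\infty$. Then $|c_-|\le\mathrm eM$, and (4.1) gives
$$y_-(x)-c_-\mathrm e^{-kx}=-\frac1{2k}\int_{x_1}^x\mathrm e^{-k(x-u)}V(u)\phi(u)\,\mathrm du.$$
We claim that the integral is $O(M/d(x))$. For $x\le x_1$ this holds because the exponential is bounded. For $x\ge x_1$, the part $u\ge x/2$ is at most $CM\int_{x/2}^xd^{-2}\le CM/d(x)$. The part $u\le x/2$ occurs only if $x_1=1/\eta$, and is at most $CM\eta\,\mathrm e^{-\eta x/2}\le CM/x$.

If $\ell<\infty$, we treat $y_+$ by reflection. If $\ell=\infty$, we integrate its equation from infinity, with the same error bound. The homogeneous term is then absent for $\eta>0$, since $y_+$ is bounded. As $\phi=y_++y_-$, this proves (a).

(b) On $J_k$ we have $|\phi''|\le C|k|^2|\phi|$. Interpolation gives $\int_{J_k}E^2\le C\|\phi\|^2$. By (4.2), each $x\in J_k$ lies in a subinterval of $J_k$ of length $c(\eta+\ell^{-1})^{-1}$ on which $E\ge cE(x)$. $\square$

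Since $\int_0^\infty\rho(s)s^{-1/2}\mathrm ds<\infty$, the Schur test with the weight $s^{-1/2}$ shows that
$$(\mathcal Tf)(\xi)=\int_0^\infty\rho(\xi t)f(t)\,\mathrm dt\quad\text{is bounded on }L^2(\mathbb R_+).\tag{4.4}$$

**Lemma 4.2.** *Let $e$ be a finite endpoint at which $\psi_e$ is not oscillating. There exist $p_e\in\{m,-m\}$ and a $k$-dependent multiple $u_e$ of $\psi_e$ such that*
$$\tfrac12(u_e+k^{-1}\partial_tu_e)=\mathrm e^{kt}+o(\mathrm e^{\eta t}),\qquad\tfrac12(u_e-k^{-1}\partial_tu_e)=\theta_e\mathrm e^{-kt}+o(\mathrm e^{\eta t})\tag{4.5}$$
*as $|k|\to\infty$ with $\eta\ge0$, locally uniformly in $]0,\ell[$. Here $\theta_e=\mathrm e^{\pm\mathrm i\pi(p_e+\frac12)}$ for $\pm\operatorname{Im}k\ge0$.*

**Proof.** The two Frobenius bases are related by
$$|k|^{\frac12+m}\Psi_1(s/|k|)=\Phi_1(s),\qquad |k|^{\frac12-m}\Psi_2(s/|k|)=\Phi_2(s)-\gamma|k|^{-2m}\ln|k|\;\Phi_1(s).$$
If $c_2=0$ or $m=0$, a multiple of $\psi_e$ equals $\Phi_1+o(1)$. Otherwise $\operatorname{Re}m<1$, the number $\gamma$ is independent of $k$, and either $\operatorname{Re}m>0$ or $c_1=0$. Then a multiple of $\psi_e$ equals $\Phi_2+o(1)$.

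At $1/|k|=0$, equation (4.3) is solved by modified Bessel functions. Take $p_e=m$ in the first case and $p_e=-m$ in the second. We can then normalize $u_e$ so that
$$u_e(s/|k|)-\sqrt{2\pi\omega s}\,I_{p_e}(\omega s)\to0$$
in $C^1$ on compact subsets of $s>0$, uniformly in $\omega$.

For large $\zeta$ with $0\le\pm\arg\zeta\le\frac\pi2$ we have [NIST, 10.40.5]
$$\sqrt{2\pi\zeta}\,I_p(\zeta)=\mathrm e^\zeta+\mathrm e^{\pm\mathrm i\pi(p+\frac12)}\mathrm e^{-\zeta}+O(\mathrm e^{\operatorname{Re}\zeta}/|\zeta|),$$
and this expansion can be differentiated. Thus at $t=T/|k|$, for fixed large $T$, (4.5) holds with errors at most $(C/T+o(1))\mathrm e^{\eta t}$.

Now integrate (4.1) from this point. By (4.2), $|u_e|\le C\mathrm e^{\eta t}$, and $|k|^{-1}\int_{T/|k|}^t|V|\le C/T+o(1)$. So an error bound of the same form holds on compact subsets of $]0,\ell[$. Finally, let $T\to\infty$. $\square$

## 5 Similarity to a normal operator

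The following theorem contains Theorem 1.3. We keep the normalization of Section 2.3.

**Theorem 5.1.** *Let $V$ be admissible, and let $H$ be a closed realization with nonempty resolvent set. The following are equivalent:*

*(1) $H$ is similar to a normal operator.*

*(2) The estimate (1.1) holds.*

*If the boundary conditions are separated and not oscillating, these are also equivalent to:*

*(3) All zeros of $W$ in $\Omega$ are simple. If $a=-\infty$, then $v_a$ is real. If $b=\infty$, then $W$, as a function of $k$, has no zeros on $\mathrm i\mathbb R\setminus\{0\}$ and has at most a simple zero at $0$.*

The proof goes through three auxiliary conditions.

* **(P)** All points $\lambda\in\sigma(H)\cap\Omega$ are simple poles of $R$, and $\sup_\lambda\|P_\lambda\|<\infty$.
* **(S)** If $b=\infty$, the last two requirements of (3) hold and $S$ is bounded on $\mathrm i\mathbb R\setminus\{0\}$.
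* **(G)** There are circles $|z|=r_j\to\infty$ whose distance from $\sigma(H)\cap\Omega$ tends to infinity, and on which the mean of $|\langle f|R(z)g\rangle|^{1/2}$ tends to $0$ for all $f,g\in C_{\rm c}^\infty]a,b[$.

We first show that these conditions give a diagonalization. We then derive them from (2) and from (3).

### 5.1 Discrete spectrum

Assume (P). Choose an orthonormal basis in each eigenspace, and write
$$P_\lambda=\sum_{\lambda_n=\lambda}\phi_n\langle\tilde\phi_n|\cdot\rangle.$$
Then
$$\|\phi_n\|=1,\qquad\|\tilde\phi_n\|\le C,\qquad\langle\tilde\phi_n|\phi_l\rangle=\delta_{nl}.\tag{5.1}$$
Since $P_\lambda(L-\lambda)$ vanishes on $C_{\rm c}^\infty$, both $\phi_n$ and $\tilde\phi_n$ solve $(L-\lambda_n)\phi=0$.

**Lemma 5.2.** *Assume (P), and that $v_a$ is real if $a=-\infty$. Then $\#\{n:|\lambda_n|\le r\}=O(\sqrt r)$, and*
$$\sum_n\big(|\langle\phi_n|f\rangle|^2+|\langle\tilde\phi_n|f\rangle|^2\big)\le C\|f\|^2.$$

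**Proof.** Bounded sets contain finitely many $\lambda_n$. On $\mathbb R$ there are finitely many altogether, by (2.5). So we consider $]0,\ell[$ and large $\lambda_n=-k_n^2$, with $\eta_n=\operatorname{Re}k_n\geq0$.

*Step 1: location.* We claim that, for some $C_0$, each large $k_n$ lies in one of two regions:
$$\text{the sector }\ \eta\ge|k|/C_0;\qquad\text{the strip }\ \eta\le C_0\quad(\text{only if }\ell<\infty).$$
Otherwise there is a subsequence with $\eta_n/|k_n|\to0$, and with $\eta_n\to\infty$ if $\ell<\infty$. Apply Lemma 4.1 to $\phi_n$ and $\tilde\phi_n$. We have $M^2\le C\eta_n$. So the exponential terms are bounded in $L^2$, and the remainders tend to $0$. The pairing of two exponential terms is $O(\eta_n/|k_n|)$ if they belong to the same endpoint, and $O(\eta_n\mathrm e^{-\eta_n\ell})$ otherwise. Hence $\langle\tilde\phi_n|\phi_n\rangle\to0$, which contradicts (5.1).

*Step 2: counting.* By (5.1), $\|\phi_n-\phi_l\|\ge c$ for $n\ne l$.

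Consider the $k_n$ in the strip with $|\operatorname{Im}k_n-j|\le1$, where $j\in\mathbb Z$. Up to an error $O(|j|^{-1/2})$ in $L^2$, the function $\phi_n$ is a Lipschitz function of $(c_-,c_+,k_n-\mathrm ij)$, uniformly in $j$. This triple lies in a fixed bounded subset of $\mathbb C^3$. So the number of such $n$ is bounded independently of $j$.

In the sector, Lemma 4.1 gives
$$|\phi_n|+|\tilde\phi_n|\le C|k_n|^{1/2}\rho(|k_n|d).\tag{5.2}$$
For $2^j\le|k_n|<2^{j+1}$, view $2^{-j/2}\phi_n$ as a function of $s=2^jd$, separately on each half of the interval if $\ell<\infty$. These functions are dominated by $C\rho\in L^2$. By the differential equation, they are equicontinuous on compact subsets of $s>0$, uniformly in $j$. The Arzelà–Ascoli theorem and the separation of the $\phi_n$ again bound their number independently of $j$.

Together, these two bounds give the count $O(\sqrt r)$.

*Step 3: summation.* In the strip, the exponential terms contribute at most $C\|f\|^2$. This is the Plancherel–Pólya inequality, which applies because $\ell<\infty$ and there are boundedly many $k_n$ per unit length.

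For the other terms, regard $|f|$ as a function of $d$, again on each half of the interval. Put $F=\mathcal T|f|$, which is nonincreasing. By Step 2, the remainders in the strip and the functions (5.2) contribute at most
$$C\sum_{j\ge1}F(j)^2+C\sum_{j\ge1}2^jF(2^j)^2\le C\int_0^\infty F(\xi)^2\,\mathrm d\xi.$$
We conclude by (4.4). $\square$

### 5.2 Continuous spectrum

Assume (S). Let $e$ be an infinite endpoint and $e'$ the opposite endpoint. For $\xi>0$ define
$$\varphi_e^\pm(\xi,x)=\sqrt{\frac2\pi}\;\frac{\xi\,\psi_{e'}(x)}{W}\bigg|_{z=v_e+\xi^2\pm\mathrm i0}.$$

**Lemma 5.3.** *The kernels $\varphi^\pm_e$ define bounded operators $L^2]a,b[\to L^2(\mathbb R_+)$.*

**Proof.** First let $e=b$, so that $k=\mp\mathrm i\xi$. By (2.6), $\varphi_b^\pm$ is a constant multiple of $\psi_b(-k)-S\psi_b(k)$. On $x\ge1$, by (2.2), it is a sum of Fourier kernels multiplied by bounded functions of $\xi$, and of a Hilbert–Schmidt kernel. It remains to consider $x\le1$.

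Let $a=0$. For $\xi\le k_0$ the kernel is Hilbert–Schmidt, since $k/W$ is bounded. For $\xi\ge k_0$, (2.2) and (4.2) give $M\le C$, and we use Lemma 4.1(a) and (4.4).

Let $a=-\infty$. By (S) and (2.5), $|W|\ge c|k|$ on $\mathrm i\mathbb R$. Up to a Hilbert–Schmidt kernel, $\varphi_b^\pm$ is therefore a bounded function of $\xi$ times $\mathrm e^{k_ax}$, where $k_a^2=v_a-\xi^2$. For $\xi<\sqrt{v_a}/2$ this kernel is Hilbert–Schmidt too. For $\xi\ge\sqrt{v_a}/2$ we have $\mathrm d\xi\le C|\mathrm dk_a|$, and $k_a$ runs over a positive segment and an imaginary half-line. Boundedness follows from that of the Laplace and Fourier transforms on $L^2(\mathbb R_+)$.

Finally, let $e=a=-\infty$, so that $k_a=\mp\mathrm i\xi$ and $k=\mp\mathrm i\sqrt{\xi^2+v_a}$. On $x\le0$ we use the mirror image of (2.6). The coefficient $\mathcal W(\psi_b,\psi_a(-k_a))/W$ is bounded. Indeed, its numerator is $O(1+|k|)$, and if $v_a=0$, the numerator is holomorphic at $k=0$ and equals $W$ there.

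On $x\ge0$ the kernel is, up to a Hilbert–Schmidt term, $\mathrm e^{-kx}$ times a function of $\xi$ of size $O(\xi/|k|)$. Since $(\xi/|k|)^2\mathrm d\xi\le|\mathrm dk|$, Plancherel's theorem applies. $\square$

### 5.3 Diagonalization

Let $\mathcal K=\ell^2\oplus\bigoplus_eL^2(\mathbb R_+)$, with one coordinate for each $\phi_n$ and one summand for each infinite endpoint. Let $N$ be the normal operator of multiplication by $\lambda_n$, resp. $v_e+\xi^2$. Set
$$Af=\big(\langle\tilde\phi_n|f\rangle,\ \langle\varphi_e^-(\xi)|f\rangle\big),\qquad Bf=\big(\langle\phi_n|f\rangle,\ \langle\varphi_e^+(\xi)|f\rangle\big).\tag{5.3}$$

**Proposition 5.4.** *Under (P), (S) and (G), the map $A$ is an isomorphism of $L^2]a,b[$ onto $\mathcal K$. Moreover, $A^{-1}=B^\#$ and $AHA^{-1}=N$.*

**Proof.** By Lemmas 5.2 and 5.3, $A$ and $B$ are bounded. For $f,g\in C_{\rm c}^\infty$ put
$$D(z)=\langle f|R(z)g\rangle-\langle Bf|(N-z)^{-1}Ag\rangle.$$

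*Step 1: $D$ is entire.* The poles at the $\lambda_n$ cancel. Let $\lambda\in\Sigma$ be different from the thresholds $v_e$. Denote boundary values at $\lambda\pm\mathrm i0$ by superscripts $\pm$, and put $\xi_e=\sqrt{\lambda-v_e}$. Green's identity, (2.2) and (2.3) give
$$G^+(x,y)-G^-(x,y)=\Big[\mathcal W\big(G^-(y,\cdot),G^+(x,\cdot)\big)\Big]_a^b=\sum_{e:\,v_e<\lambda}2\mathrm i\xi_e\,\frac{\psi^+_{e'}(x)\psi^-_{e'}(y)}{W^+W^-}.$$
The other endpoints do not contribute, because there $\psi_e^+=\psi_e^-$. The right hand side equals $\sum_e\frac{\pi\mathrm i}{\xi_e}\varphi_e^+(\xi_e,x)\varphi_e^-(\xi_e,y)$. By the Sokhotski–Plemelj formula, the two terms of $D$ thus have the same jump. So $D$ is holomorphic except possibly at the thresholds.

Near $v_e$, the first term of $D$ is $O(|z-v_e|^{-1/2})$, by (S). The second is the Cauchy transform of a finite measure with no atom at $v_e$. Both are locally integrable in the plane, so $D$ has at most a simple pole at $v_e$. By dominated convergence, $\varepsilon D(v_e+\mathrm i\varepsilon)\to0$. Hence the singularity is removable.

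*Step 2: $D=0$.* The second term of $D$ is bounded by $C/\operatorname{dist}(z,\sigma(H))$, and
$$\operatorname{dist}(z,\sigma(H))^{-1/2}\le\operatorname{dist}(z,\{\lambda_n\})^{-1/2}+|\operatorname{Im}z|^{-1/2}.\tag{5.4}$$
So the means of $|D|^{1/2}$ over the circles in (G) tend to $0$. As $|D|^{1/2}$ is subharmonic, $D=0$. Thus
$$R(z)=B^\#(N-z)^{-1}A.\tag{5.5}$$

*Step 3: invertibility.* We have
$$AR(z)=(N-z)^{-1}A,\qquad BR(z)^\#=(N-z)^{-1}B.\tag{5.6}$$
For the discrete components this follows from $P_\lambda R(z)=R(z)P_\lambda=(\lambda-z)^{-1}P_\lambda$. If continuous components are present, then $R^\#=R$, and $\varphi_e^\pm$ satisfies the boundary condition at the finite endpoint, if there is one. We then apply Green's identity to the elements of $\mathcal D(H)$ with bounded support, which form a core.

By (5.5) and (5.6), $R(z)=B^\#AR(z)$, and so $B^\#A=1$. The idempotent $AB^\#$ has the same range as $A$ and commutes with $(N-z)^{-1}$. By Fuglede's theorem it commutes with the spectral projections of $N$. Hence $\operatorname{Ran}A$ is closed and invariant under these projections.

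Let $h\in\mathcal K$ annihilate $\operatorname{Ran}A$. This invariance gives $\sum_{\lambda_n=\lambda}h_n\tilde\phi_n=0$ for each eigenvalue $\lambda$, and
$$\sum_{e:\,v_e<\lambda}\xi_e^{-1}h_e(\xi_e)\varphi_e^-(\xi_e,\cdot)=0\quad\text{for almost every }\lambda\in\Sigma.$$
The functions in each sum are linearly independent, by (5.1) and because $W^-\ne0$. So $h=0$, and $A$ is onto. $\square$

### 5.4 Proof of Theorem 5.1

The implication (1)$\Rightarrow$(2) is immediate. For separated conditions, (P) and (S) imply (3). By Proposition 5.4, it suffices to derive (P), (S) and (G) from (2), and then from (3).

**Assume (2).** The points of $\sigma(H)\cap\Omega$ are isolated, so (1.1) gives (P).

*Reality of $v_a$.* Suppose that $a=-\infty$ and $\operatorname{Im}v_a\ne0$. For large $\xi>0$ consider the disc
$$\big|z-\xi^2-\tfrac12v_a\big|\le\tfrac14|\operatorname{Im}v_a|.$$
It lies between the two rays of $\Sigma$. On this disc $k_a=\pm\mathrm i\xi+O(1/\xi)$ and $k_b=\mp\mathrm i\xi+O(1/\xi)$. So (2.2) gives
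$$W=O(1),\qquad\|\psi_a\|^2_{L^2(\mathbb R_-)}\ge c\xi,\qquad\|\psi_b\|^2_{L^2(\mathbb R_+)}\ge c\xi.$$
At an eigenvalue in the disc, comparison at $x=0$ gives $\psi_b=(1+o(1))\psi_a$. Then (2.2) yields $\langle\psi_a|\psi_a\rangle=O(1)$, and (2.4) yields $\|P_\lambda\|\ge c\xi$. By (P), the disc therefore contains no spectrum when $\xi$ is large. At its center, however, (2.3) gives
$$\|R(z)\|\ge\|\mathbf 1_{\mathbb R_-}R(z)\mathbf 1_{\mathbb R_+}\|\ge c\xi.$$
This contradicts (1.1).

*Condition (G)* now follows from the count in Lemma 5.2, together with (1.1) and (5.4).

*Condition (S).* Let $b=\infty$. Take $k=\eta+\mathrm i\xi$, with $\xi\ne0$ fixed and $\eta\downarrow0$. For small $\eta$ we have $\operatorname{dist}(z,\sigma(H))=2\eta|\xi|$. By (2.6),
$$2kG(z;x,y)=\psi_b(-k,x_<)\psi_b(k,x_>)-S\,\psi_b(k,x)\psi_b(k,y).$$
Consider these kernels on $L^2]1,\infty[$. The first kernel on the right is $O(\mathrm e^{-\eta|x-y|})$, so its norm is at most $C/\eta$, with $C$ independent of $\xi$. The second has norm $|S|(1+o(1))/(2\eta)$. Thus (1.1) gives $\limsup_{\eta\downarrow0}|S|\le C$, uniformly in $\xi$. By (2.6), $W$ and $\widetilde W$ have no common zero with $k\ne0$. Hence $W\ne0$ and $|S|\le C$ on $\mathrm i\mathbb R\setminus\{0\}$.

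Next let $k\downarrow0$ along the real axis. Restricting (2.3) to $1<x<2<y$, we obtain
$$\frac{ck^{-1/2}}{|W|}\le\|R(-k^2)\|\le Ck^{-2}.$$
So $|W|\ge ck^{3/2}$, and a zero at $k=0$ is at most simple.

**Assume (3)**, with separated conditions that are not oscillating. All poles of $R$ in $\Omega$ are then simple.

*The case $b=\infty$.* If $a=0$, replace $\psi_a$ for large $k$ by the solution $u_a$ of Lemma 4.2. This changes neither $G$ nor $S$. By (2.2) and (4.5), or by (2.5),
$$W=2k(1+o(1)),\qquad\text{and}\qquad\widetilde W=O(|k|)\ \text{ for large }k\in\mathrm i\mathbb R.$$
So there are finitely many eigenvalues, which gives (P). The function $S$ is bounded at infinity, and it is bounded near $0$ because $\widetilde W(0)=W(0)$. This gives (S). Finally, $G=O(1/|k|)$ locally uniformly in $x,y$, which gives (G).

*The case $b=\ell<\infty$.* By Lemma 4.2,
$$\mathcal W(u_b,u_a)=2k\big(\mathrm e^{k\ell}-\theta_a\theta_b\mathrm e^{-k\ell}+o(\mathrm e^{\eta\ell})\big).$$
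For $\pm\operatorname{Im}k\ge0$, the main term in parentheses vanishes at
$$k=\pm\frac{\mathrm i\pi}\ell\Big(n+\frac{1+p_a+p_b}2\Big),\qquad n\in\mathbb Z.$$
At distance at least $\varepsilon$ from these points, its modulus is at least $c_\varepsilon\mathrm e^{\eta\ell}$. So the large eigenvalues correspond to values of $k$ within $o(1)$ of these points. Moreover, $G=O(1/|k|)$, locally uniformly in $x,y$, on
$$|k|=\frac\pi\ell\Big(j+\operatorname{Re}\frac{p_a+p_b}2\Big),\qquad j\to\infty.$$
This proves (G).

At the eigenvalues $\eta$ is bounded. By (4.2) and (4.5), Lemma 4.1(a) applies to $u_a$ with $M\le C$. Together with (4.5), it shows that $u_a-\mathrm e^{kx}-\theta_a\mathrm e^{-kx}\to0$ in $L^2]0,\ell[$. Therefore
$$\|u_a\|\le C,\qquad\langle u_a|u_a\rangle=2\theta_a\ell+o(1),$$
and (2.4) gives (P). $\square$

## 6 Hypergeometric Hamiltonians of the first kind

To prove Theorem 1.2 it remains to check condition (3) of Theorem 5.1. The Wronskians below are those computed in [DK, Sects. 4–5] from the Gauss connection formulas. The sign $\doteq$ denotes equality up to a holomorphic factor without zeros in the region under consideration.

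### 6.1 Spherical case

We have
$$W\doteq\frac1{\Gamma\big(\frac{1+\alpha+\beta}2+\sqrt z\big)\Gamma\big(\frac{1+\alpha+\beta}2-\sqrt z\big)}.$$
To read off multiplicities, here and in Section 7, we use the identity
$$\frac1{\Gamma(s)}=\frac{s(s+1)\cdots(s+j-1)}{\Gamma(s+j)}$$
with $j$ large. It shows that the zeros of $W$, with multiplicity, are those of the factors
$$\Big(n+\frac{1+\alpha+\beta}2\Big)^2-z,\qquad n\in\mathbb N_0.$$
For $n\neq l$ we have $\operatorname{Re}(n+l+1+\alpha+\beta)>0$, so these zeros are distinct. This proves case 1.

In particular, the normalized eigenfunctions of $L^{\rm s}_{\alpha,\beta}$ form a Riesz basis on all of $\mathcal A_{\rm hol}$. The similarity class depends only on $\alpha+\beta$. It contains a self-adjoint operator exactly when $\alpha+\beta$ is real.

### 6.2 Hyperbolic case

With $z=-k^2$,
$$W\doteq\frac1{\Gamma\big(k+\frac{1+\alpha+\beta}2\big)\Gamma\big(k+\frac{1+\alpha-\beta}2\big)}.$$
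The zeros form two sequences, $k=\frac{\pm\beta-\alpha-1}2-n$. A point common to both satisfies $2k=-\alpha-1-n-l$, and so $\operatorname{Re}k<0$. Thus all zeros with $\operatorname{Re}k\ge0$ are simple. One of them lies on $\mathrm i\mathbb R\setminus\{0\}$ exactly when one of $\pm\beta-\alpha$ belongs to $\mathcal E$. This proves case 2.

### 6.3 DeSitterian case

The operator is even in $\alpha$ and in $\beta$, and reflection interchanges them. So we may assume $\operatorname{Re}\alpha\ge\operatorname{Re}\beta\ge0$. We have $v_a=v_b=0$ and
$$W\doteq\prod_{\epsilon_1,\epsilon_2=\pm1}\frac1{\Gamma\big(k+\frac{1+\epsilon_1\alpha+\epsilon_2\beta}2\big)}.$$
Only the sequences $k=\frac{\alpha\pm\beta-1}2-n$ can meet the half-plane $\operatorname{Re}k\ge0$. They meet $\mathrm i\mathbb R\setminus\{0\}$ exactly when one of $\alpha\pm\beta$ belongs to $\mathcal E$. They have a common point with $\operatorname{Re}k\ge0$ exactly when $\beta\in\mathbb N_0$ and $\operatorname{Re}(\alpha-\beta)\ge1$. This proves case 3.

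For example, $L^{\rm dS}_{1,0}$ has spectrum $[0,\infty[$ and no eigenvalues. It is not similar to a normal operator, because $W$ has a double zero at the threshold.

## 7 Hypergeometric Hamiltonians of the second kind

In the spherical and hyperbolic cases we may assume $\mu\ne-1$. Indeed, both the operators and the conditions in Theorem 1.2 are the same for $\mu=-1$ and $\mu=1$.

### 7.1 Spherical case

With $\alpha^2=z-\mathrm i\tau$ and $\beta^2=z+\mathrm i\tau$,
$$W\doteq\prod_{\epsilon_1,\epsilon_2=\pm1}\frac1{\Gamma\big(\frac{1+\mu+\epsilon_1\alpha+\epsilon_2\beta}2\big)}.$$
The zeros, with multiplicity, are those of the factors
$$\prod_{\epsilon_1,\epsilon_2}\Big(s_n+\frac{\epsilon_1\alpha+\epsilon_2\beta}2\Big)=s_n^4-s_n^2z-\frac{\tau^2}4.$$
They are $z_n=s_n^2-\tau^2/(4s_n^2)$, and
$$z_n-z_l=(s_n^2-s_l^2)\Big(1+\frac{\tau^2}{4s_n^2s_l^2}\Big).$$
For $n\ne l$ we have $\operatorname{Re}(s_n+s_l)>0$, so the first factor is nonzero. Hence a multiple zero occurs exactly when $\tau=\pm2\mathrm is_ns_l$ for some $n\neq l$. This proves case 4.

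### 7.2 Hyperbolic case

The potential tends to $\kappa$, so $\Sigma=\kappa+[0,\infty[$. (This ray is printed as $[0,\infty[$ in [DK].) With $z=\kappa-k^2$ and $\beta^2=k^2-2\kappa$,
$$W\doteq\frac1{\Gamma\big(\frac{1+\mu+k+\beta}2\big)\Gamma\big(\frac{1+\mu+k-\beta}2\big)}.$$
The factors are now $s_n^2+s_nk+\frac\kappa2$, with zeros $k_n=-s_n-\frac\kappa{2s_n}$.

If $k_n=k_l$ with $n\ne l$, then $\kappa=2s_ns_l$, and $k_n=-(s_n+s_l)$ has negative real part. Thus all zeros with $\operatorname{Re}k\ge0$ are simple. Condition (3) fails exactly when some $k_n$ belongs to $\mathrm i\mathbb R\setminus\{0\}$. This proves case 5.

### 7.3 DeSitterian case

The limits of the potential are $\pm\kappa$, so (3) fails for nonreal $\kappa$. Let $\kappa$ be real. By reflection we may assume $\kappa\ge0$. Put
$$z=-\kappa-k^2,\qquad k_a=\sqrt{k^2+2\kappa},\qquad w=\frac{k+k_a}2.$$
Then
$$W\doteq\frac1{\Gamma\big(w+\frac{1+\mu}2\big)\Gamma\big(w+\frac{1-\mu}2\big)},\qquad k=w-\frac\kappa{2w}.$$
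The map $w\mapsto k$ is a conformal bijection of $U_\kappa$ onto the right half-plane. It maps the nonreal points of $\partial U_\kappa$ onto $\mathrm i\mathbb R\setminus\{0\}$. It maps the real boundary point $\sqrt{\kappa/2}$ to $0$, with nonzero derivative.

The zeros of $W$ are $w=\frac{\pm\mu-1}2-n$. At most one of these two sequences meets $\operatorname{Re}w\ge0$, so all zeros in $\overline{U_\kappa}$ are simple. Hence (3) fails exactly when one of them is a nonreal point of $\partial U_\kappa$. This proves case 6 and completes the proof of Theorem 1.2. $\square$
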